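\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ex}[3]{\langle #1|#2|#3\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Mb}{\overline{M}}
\def \qed {\hfill \rule{0.2cm}{0.2cm}\vspace{3mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{\Large\bf Unentangled quantum proofs with isolated witnesses\\ are in PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
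\maketitle

\begin{abstract}
We study QMA(2), the class of languages that a quantum verifier can check given
two unentangled proofs. The best known upper bound on this class is NEXP. We
prove that polynomial space suffices whenever some accepted witness is isolated,
meaning that one cannot move a constant distance away from it without the
acceptance probability dropping by an inverse polynomial. The proof shows that
the isolated witnesses of any verifier can be approximated by a list of singly
exponential length. It follows that a family of pairwise far $n$-qubit states
that is testable with polynomially many copies has at most $2^{\poly(n)}$
members, as conjectured by Alrabiah, Arunachalam, Grewal, and Wright. It also
follows that no QMA(2) protocol from which an encoded classical certificate can
be extracted captures NEXP, unless $\mathrm{EXP}=\mathrm{NEXP}$. The power of
unrestricted QMA(2) remains open.
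\end{abstract}


\section{Introduction}
\label{sec:introduction}

The power of most kinds of quantum proof system is now known exactly. Watrous
\cite{Watrous99} proved that a constant number of quantum messages suffices for
PSPACE. He asked whether such systems might reach NEXP, and what becomes of
multi-prover and probabilistically checkable proofs in the quantum setting. With
one prover the answer is PSPACE \cite{JainJUW11}, even for two messages
\cite{Liu26}, and with entangled provers it is RE \cite{JiNVWY20}. This paper
concerns the simplest multi-prover model, for which the question about NEXP is
still unanswered.

In this model, due to Kobayashi, Matsumoto, and Yamakami \cite{KobayashiMY03},
two unentangled provers each send the verifier one quantum state. The resulting
class is called QMA(2), and polynomially many provers give nothing more
\cite{HarrowM13}. Only the trivial bounds
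$\mathrm{QMA}\subseteq\mathrm{QMA}(2)\subseteq\mathrm{NEXP}$ are known, although
the first inclusion is strict relative to a unitary oracle \cite{Bostanci+26}.
For proofs of dimension $d$, the fastest published algorithms for estimating the
maximum acceptance probability take time $\exp(\widetilde O(\sqrt d))$
\cite{BarakKS17,AndersonHR26,JeronimoWX26}, which is doubly exponential in the
number of qubits. Better bounds are known when the verifier is restricted to
one-way LOCC measurements \cite{BrandaoCY11} or is stoquastic \cite{GayJ26}.

There are reasons to suspect that QMA(2) is large. Unentangled proofs with
$\widetilde O(\sqrt n)$ qubits in total suffice for 3SAT \cite{AaronsonBDFS09},
and proofs promised to have nonnegative amplitudes suffice for NEXP
\cite{JeronimoW24}. These protocols follow the pattern of the PCP theorem. A
classical certificate is encoded as a state, and the verifier tests that the
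proof is close to an encoding. Alrabiah, Arunachalam, Grewal, and Wright
\cite{AlrabiahAGW26} report that an efficient test for low-degree phase states
would give $\mathrm{QMA}(2)=\mathrm{NEXP}$, and they prove that no such test
exists. They conjecture that the same is true of every other doubly exponential
family of pairwise far states.

Our main result places no restriction on the verifier's measurement. It assumes
only that one good witness is surrounded by a barrier of inverse-polynomial
height; the formal definition is in Section~\ref{sec:definition}.

\begin{theorem}
\label{thm:main}
Every language having a two-prover unentangled proof system with isolated
witnesses is in PSPACE.
\end{theorem}

Only the first prover's state has to be isolated, and there may be any number of
other accepted witnesses. Theorem~\ref{thm:main} therefore covers QMA, as well
as the unique-witness version of QMA(2), in which the acceptance probability
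falls off polynomially with the distance from a single optimum. The same
argument proves the conjecture of \cite{AlrabiahAGW26}. Here the angle between
unit vectors $u$ and $u'$ is $\arccos|\ip{u}{u'}|$.

\begin{theorem}
\label{thm:dense}
Let $0<\alpha\le\pi/6$, and let $\mathcal F$ be a family of pure $n$-qubit
states at pairwise angle at least $3\alpha$. Suppose that some measurement on
$r$ copies accepts each member of $\mathcal F$ with probability at least $2/3$,
and accepts each pure state at angle at least $\alpha$ from all members with
probability at most $1/3$. Then $\log|\mathcal F|\le\poly(n,r,1/\alpha)$.
\end{theorem}

The conjecture is the case $\alpha=\pi/12$ and $r=\poly(n)$. A member of
$\mathcal F$ can be identified from $O(\log|\mathcal F|/\alpha^2)$ copies, so
for such families testing is at most polynomially easier than learning. We also
show that, unless $\mathrm{EXP}=\mathrm{NEXP}$, the PCP pattern cannot give
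$\mathrm{QMA}(2)=\mathrm{NEXP}$ even if the encoding is only one part of the
proof (Corollary~\ref{cor:knowledge}). We do not obtain a new upper bound for
all of QMA(2). Verifiers whose good witnesses all lie in extended continuous
families are outside the reach of our method.

Here is an informal outline of the proof. A natural attempt is to ask for many
copies of each proof and to maximize over all permutation-symmetric states,
which is an eigenvalue problem. This fails, because entangled symmetric states
can score much higher than product states. They cannot do so, however, when all
but a small fraction of the registers agree with a fixed locally optimal
witness. We arrange to use symmetric states only in this regime.

Using polynomially many bits of advice, we build a hypothesis $\sigma$ that
agrees with many copies of the unknown witness on certain checks, which are
themselves computed from $\sigma$. The hypothesis defines an approximate cloning
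channel. An entropy argument shows that this channel disturbs only a small
fraction of the copies of the witness. The channel is also consistent with
$\sigma$, so it preserves the acceptance probability to a much finer precision.
At a nondegenerate local maximum every small disturbance lowers the acceptance
probability, so there can be almost no disturbance at all. Cloning then adds
almost no entropy, and hence $\sigma$ has almost no entropy per copy. In that
case polynomially many measurement outcomes pin down the witness. Finally, an
isolated witness need not be a nondegenerate maximum, so we pass to a larger
test in which the center of the isolated region plays this role.

Several ingredients come from earlier work. The hypothesis is built by matrix
multiplicative weights, as in online learning of states \cite{AaronsonCHKN18}
and in the regularity lemma of \cite{TrevisanTV09}. The chain-rule arguments
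follow \cite{BrandaoCY11,BrandaoH13}. The link between Petz recovery and cloning
appears in \cite{LemmW17}, and cloning is compared with learning for stabilizer
states in \cite{BansalCM26}. Lemma~\ref{lemma:dilute} is a dimension-free
expansion in the spirit of Bogoliubov theory \cite{LewinNSS15}.

Section~\ref{sec:definition} defines the proof systems and states a
list-decoding theorem from which our other results follow.
Section~\ref{sec:algorithm} presents the algorithm and proves it correct.
Section~\ref{sec:conclusion} lists some open problems.


\section{Definition of unentangled proof systems and isolation}
\label{sec:definition}

Throughout, $\HH=\mathbb C^d$ with $2\le d\le 2^n$, and logarithms are natural,
so that $\log d\le n$. We write $\|\cdot\|$ for the operator norm,
$\|\cdot\|_2$ for the Frobenius norm, $S$ for von Neumann entropy, and $D$ for
relative entropy. Fidelity means squared fidelity.

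A {\em witness} is a tuple $w=(w_1,\ldots,w_q)$ of unit vectors in $\HH$, each
taken up to a phase. A {\em $(q,r)$-test} is a Hermitian operator $M$ on
$\HH^{\otimes qr}$ with $\|M\|\le1$. Its value on $w$ is
\[
f(w)=\ex{y}{M}{y},\qquad
y=w_1^{\otimes r}\otimes\cdots\otimes w_q^{\otimes r}.
\]

\begin{definition}
A witness $w^*$ is $(\lambda,\epsilon)$-isolated around a unit vector $u$ if the
following holds. Every witness $w$ that can be reached from $w^*$ by a
continuous path on which $f>f(w^*)-\epsilon$ satisfies
$|\ip{u}{w_1}|^2\ge\lambda$.
\end{definition}

A {\em two-prover unentangled proof system} for a language $L$ is a
polynomial-time uniform family of quantum circuits, one for each input, acting
on two proofs of polynomially many qubits. Inputs in $L$ have a product witness
accepted with probability at least $2/3$. For all other inputs, every product
witness is accepted with probability at most $1/3$. The acceptance operator of
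each circuit is a $(2,1)$-test. The system has {\em isolated witnesses} if, for
every input in $L$, some witness $(a,b)$ accepted with probability at least
$2/3$ is $(0.99,\epsilon)$-isolated around $a$, where $\epsilon$ is a fixed
inverse polynomial.

When a test is the input to an algorithm, we assume that its entries can be
read, or computed within the stated space bound, to any polynomial number of
bits. This is the case for acceptance operators of circuits. Output matrices are
written down to the same kind of accuracy.

\begin{theorem}
\label{thm:list}
Given a $(q,r)$-test and $\epsilon,\eta\in(0,1/2]$, one can compute in space
$\poly(n,q,r,1/\epsilon,1/\eta)$ a list of $\exp(\poly(n,q,r,1/\epsilon,1/\eta))$
density operators on $\HH$ with the following property. Whenever some witness is
$(\lambda,\epsilon)$-isolated around a vector $u$, with
$\lambda\ge1/2+\epsilon$, the list contains an operator $v$ with
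$\ex{u}{v}{u}\ge\lambda-\eta$.
\end{theorem}

The existence of the list does not depend on the test being computable. For an
explicitly given test and constant $q,r,\epsilon,\eta$, the running time is
quasi-polynomial in $d$.

We first prove a version of Theorem~\ref{thm:list} with a second-order
hypothesis. Let $x$ be a witness, and let $\phi=(\phi_1,\ldots,\phi_q)$ with
$\phi_j\perp x_j$. Write $x+\phi$ for the tuple of the normalized vectors
$x_j+\phi_j$, and expand
\[
f(x+\phi)=f(x)+\Lin(\phi)+Q(\phi)+O(\|\phi\|^3),
\]
where $\Lin$ is real-linear and $Q$ is a real quadratic form.

\begin{definition}
Let $\gamma>0$ and $\gamma'\ge0$. The witness $x$ is $(\gamma,\gamma',R)$-rigid
if $\Lin=0$ and there is a subspace $E\subseteq\HH$ of dimension at most $R$,
containing $x_1$, such that for all $\phi$
\[
Q(\phi)\;\le\;-\gamma\,\|\Pi_{E^\perp}\phi_1\|^2+\gamma'\sum_{j=1}^q\|\phi_j\|^2 .
\]
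\end{definition}

\begin{proposition}
\label{prop:rigid}
Given a $(q,r)$-test and an integer $N\ge\max(2,n,q,r)$, one can compute in
space $\poly(N)$ a list of $\exp(\poly(N))$ density operators with the following
property. If $x$ is $(\gamma,\gamma',R)$-rigid, $R,1/\gamma,1/\eta\le N$, and
\begin{equation}
\label{eq:slack}
qn^2\gamma'\;\le\;10^{-5}\,\gamma\eta^2,
\end{equation}
then the list contains an operator $v$ with $\ex{x_1}{v}{x_1}\ge1-\eta$.
\end{proposition}

For example, a local maximum at which $Q$ has at most $R$ eigenvalues above
$-\gamma$ is $(\gamma,0,R+1)$-rigid. So Proposition~\ref{prop:rigid} also finds
every local maximum that has only polynomially many nearly flat directions.


\section{A polynomial-space algorithm for isolated witnesses}
\label{sec:algorithm}

After recalling some facts, we describe the procedure of
Proposition~\ref{prop:rigid} and prove it correct. The theorems are derived in
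Section~\ref{sec:consequences}.


\subsection{Facts about recovery, measurement, and matrix computation}
\label{sec:facts}

We use the standard properties of entropy, including strong subadditivity and
the monotonicity of relative entropy, together with the following three facts.

\medskip\noindent
{\bf Recovery.}
For a state $\rho$ on registers $\mathbf{A},\mathbf{B},\mathbf{C}$ and a real
number $\theta$, the rotated Petz map from $\mathbf C$ to $\mathbf{BC}$ is
\begin{equation}
\label{eq:petz}
\Phi_\theta(Y)=\rho_{BC}^{(1+i\theta)/2}
\left(\rho_C^{-(1+i\theta)/2}\,Y\,\rho_C^{-(1-i\theta)/2}\otimes I_B\right)
\rho_{BC}^{(1-i\theta)/2},
\end{equation}
where powers are taken on supports. It is a channel on the support of $\rho_C$,
it has $\dim\mathbf B$ Kraus operators, and it maps $\rho_C$ to $\rho_{BC}$.
Junge, Renner, Sutter, Wilde, and Winter \cite[Theorem 2.1]{JungeRSWW18} proved
that
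\begin{equation}
\label{eq:recovery}
S(A|C)-S(A|BC)\;\ge\;-\int_{\mathbb R}\beta(\theta)\,
\log\mathrm{Fid}\bigl(\rho_{ABC},\Phi_\theta(\rho_{AC})\bigr)\,d\theta,
\end{equation}
where $\beta(\theta)=\frac{\pi}{2}(\cosh\pi\theta+1)^{-1}$. This probability
density gives the interval $[-1,1]$ mass $\tanh(\pi/2)>1/2$.

\medskip\noindent
{\bf Measurement.}
There is an explicit rank-one measurement $\mathcal M$ on $\HH$, with $\poly(d)$
outcomes, such that the outcome distributions of any two states $\rho,\rho'$
have $\ell_1$-distance at least $\|\rho-\rho'\|_2/18$.

We recall the argument, which follows \cite{AmbainisE07}. Let $(a,b)$ range over
an explicit 8-wise independent sample space in $\{\pm1\}^{2d}$ of size
$\poly(d)$ \cite{AlonBI86}, and let $z=(a+ib)/\sqrt2$. With probability $1/2$
measure in the standard basis. Otherwise use the measurement whose elements are
the operators $zz^\dagger$, divided by the size of the sample space. For
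$\Delta=\rho-\rho'$, the quantity $Z=z^\dagger\Delta z$ is a quadratic
polynomial in the signs, and $\E Z^2=\sum_{i\ne j}|\Delta_{ij}|^2$. Bonami's
lemma \cite{ODonnell14} gives $\E Z^4\le81(\E Z^2)^2$, and hence
$\E|Z|\ge(\E Z^2)^{1/2}/9$. The standard basis accounts for the diagonal of
$\Delta$.

\medskip\noindent
{\bf Matrix computation.}
Iterated sums and products of matrices are computable in NC
\cite{BorodinCP83}. They can therefore be computed in space $\poly(N)$ when the
dimension, the number of terms, and the number of bits are $\exp(\poly(N))$
\cite{Borodin77}. By truncating power series, the same is true of $e^H$ for
$\|H\|\le\poly(N)$. It is also true of $\log\rho$ and of the powers in
(\ref{eq:petz}), provided that $\rho$ has known support and its nonzero
eigenvalues are at least $\exp(-\poly(N))$. A composition of $\poly(N)$ such
computations again needs only space $\poly(N)$. These facts are used in the same
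way in \cite{JainJUW11}.


\subsection{The list-building procedure}
\label{sec:procedure}

Let $U=N^C$, where $C$ is a sufficiently large absolute constant, and set
\[
m=U^4,\qquad t=U^5,\qquad K=U^7,\qquad \zeta=U^{-9}.
\]
We work with $K$ registers of type 1 and $m+1$ registers of each type
$j=2,\ldots,q$, each with state space $\HH$. Our states are supported on
\[
\KK=\Sym^K(\HH)\otimes\Sym^{m+1}(\HH)^{\otimes(q-1)},
\]
and $\log\dim\KK\le U^8/2$. The {\em pool} $\mathbf P_\ell$ consists of the
first $\ell$ registers of type 1 and the first $m$ registers of every other
type. The last register of type $j$ is the {\em spare} $\mathbf S_j$. For a
state $\sigma$ on $\KK$, let $\sigma_\ell$ be its marginal on $\mathbf P_\ell$,
and let $\sigma^{(1)}$ be its marginal on the $K$ registers of type 1.

A Hermitian operator $H$ on $\KK$ defines the {\em hypothesis}
\[
\sigma=(1-\zeta)\frac{e^H}{\Tr e^H}+\zeta\frac{I}{\dim\KK}.
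\]
Marginals of $I/\dim\KK$ are maximally mixed on the corresponding symmetric
subspaces. So $\sigma_\ell$ and $\sigma^{(1)}$ have full support there, and
their logarithms have norm at most $U^8$.

Let $\ell$ range over $Ut,(U+1)t,\ldots,(2U-1)t$, so that $\ell+t\le2U^6<K$. Let
$\theta$ range over the multiples of $U^{-10}$ in $[-1,1]$. The {\em cloner}
$\Phi=\Phi_{\ell,\theta}$ is the map (\ref{eq:petz}) for $\sigma$, from
$\mathbf P_\ell$ to $\mathbf P_{\ell+t}$. It satisfies
$\Phi(\sigma_\ell)=\sigma_{\ell+t}$, and its outputs are symmetric in each type.
We write $\Phi^*$ for its adjoint. Let $\Mb$ be the average of $M$ over all ways
of placing it on $r$ distinct registers of each type in $\mathbf P_{\ell+t}$.

The {\em checks} of $\sigma$ are the following operators, compressed to $\KK$,
for all $\ell$ and $\theta$. Each has norm at most 1, and there are $\poly(U)$
of them.
\begin{itemize}
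\item[(a)] $\Phi^*(A_j)$ for $j=1,\ldots,q$, where $A_j=(I-\mathrm{SWAP})/2$
acts on $\mathbf S_j$ and the first output register of type $j$.
\item[(b)] $O$ and $\Phi^*(O)$, for $O$ equal to $\Mb$, $\Mb{}^2$, or
$U^{-8}\log\sigma_{\ell+t}$.
\item[(c)] $U^{-8}\log\sigma_\ell$ and $U^{-8}\log\sigma^{(1)}$.
\end{itemize}

An {\em advice string} consists of at most $U^{26}$ names of checks, each with a
sign, followed by outcomes $z_1,\ldots,z_i$ of $\mathcal M$ for some
$0\le i<K$. The list is obtained by running the procedure of
Figure~\ref{fig:procedure} on every advice string.

\begin{figure}[!ht]
\noindent\rule{\textwidth}{0.2mm}
\begin{itemize}
\item[1.] Set $H=0$.
\item[2.] For each signed name in turn, let $O$ be the corresponding signed
check of the current hypothesis. Compute a Hermitian operator $\widetilde O$ on
$\KK$ with $\|\widetilde O-O\|\le\zeta/2$, and replace $H$ by
$H+\zeta\widetilde O$.
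\item[3.] Let $\sigma$ be the final hypothesis. Condition $\sigma^{(1)}$ on the
outcomes $z_1,\ldots,z_i$ of measuring its first $i$ registers with
$\mathcal M$. Output the resulting state of register $i+1$.
\end{itemize}
\noindent\rule{\textwidth}{0.2mm}
\caption{Producing one element of the list from an advice string.}
\label{fig:procedure}
\end{figure}

There are $\exp(\poly(N))$ advice strings. Rounding errors do not accumulate in
step 2, because each check is defined from the operator $H$ actually stored. The
event conditioned on in step 3 has probability at least $\exp(-\poly(N))$, since
a product of $i$ unit vectors has squared overlap at least $1/i!$ with the
symmetric subspace. By Section~\ref{sec:facts}, the procedure therefore runs in
space $\poly(N)$.


\subsection{Proof of correctness}
\label{sec:proof}

Fix a witness $x$ as in Proposition~\ref{prop:rigid}, and let $k=qr$. Let
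$X\in\KK$ be the product vector in which every register of type $j$ holds $x_j$,
and let $X_\ell$ be its restriction to $\mathbf P_\ell$. The notation
$O^*(\cdot)$ hides a fixed polynomial in $N$ that does not depend on $C$.

\medskip\noindent
{\bf A hypothesis that fits.}
We first show that some advice leads to a hypothesis satisfying
\begin{equation}
\label{eq:fit}
\bigl|\ex{X}{O}{X}-\Tr\sigma O\bigr|\le6\zeta
\qquad\mbox{for every check $O$ of $\sigma$.}
\end{equation}
As long as (\ref{eq:fit}) fails, name a violated check, with the sign that makes
$\ex{X}{O}{X}-\Tr\sigma O>6\zeta$. Writing $\sigma^\circ=e^H/\Tr e^H$, we then
have $\ex{X}{\widetilde O}{X}-\Tr\sigma^\circ\widetilde O>3\zeta$. The
Golden--Thompson inequality gives
\[
\log\Tr e^{H+\zeta\widetilde O}\;\le\;
\log\Tr e^H+\zeta\Tr\sigma^\circ\widetilde O+2\zeta^2 .
\]
So the potential $\log\Tr e^H-\ex{X}{H}{X}$ drops by at least $\zeta^2$. It is
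nonnegative and starts below $U^8$, so the process stops within $U^{26}$ steps.
From now on $\sigma$ satisfies (\ref{eq:fit}).

\medskip\noindent
{\bf The cloner disturbs few registers.}
Let $h_j(\ell)=S(\mathbf S_j|\mathbf P_\ell)$ in the state $\sigma$. This
quantity lies in $[-n,n]$ and is nonincreasing in $\ell$. The differences
$h_j(\ell)-h_j(\ell+t)$ telescope over the $U$ allowed values of $\ell$, so we
may fix an allowed value with
\[
\sum_{j=1}^q\bigl(h_j(\ell)-h_j(\ell+t)\bigr)\;\le\;\frac{2qn}{U}.
\]
Apply (\ref{eq:recovery}) with $\mathbf A=\mathbf S_j$,
$\mathbf C=\mathbf P_\ell$, and $\mathbf{BC}=\mathbf P_{\ell+t}$, and sum over
$j$. Since $-\log y\ge1-y$, there is a single $\theta\in[-1,1]$ for which the
$q$ infidelities add up to at most $4qn/U$. The marginal of $\sigma$ on
$\mathbf S_j\mathbf P_{\ell+t}$ is supported on the kernel of the projection
$A_j$. Hence the expectation of $A_j$ in the recovered state is at most the
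corresponding infidelity, and
\[
\sum_{j=1}^q\Tr\sigma\,\Phi^*(A_j)\;\le\;\frac{4qn}{U}.
\]
Rounding $\theta$ to an allowed value changes each term by at most $2U^{-2}$,
because the logarithms of the marginals have norm at most $U^8$. We fix this
cloner $\Phi$, and let
\[
\omega=\Phi(\ket{X_\ell}\bra{X_\ell}).
\]

The pool $\mathbf P_{\ell+t}$ has $m_j$ registers of type $j$, where
$m_1=\ell+t$ and $m_j=m$ otherwise. Call a register of type $j$ {\em excited} if
it is found in $x_j^\perp$. Let $W_j$ be the observable counting the excited
registers of type $j$, and let $\nu=\sum_jW_j/m_j$. In the state $X$ the spare
$\mathbf S_j$ holds $x_j$, so $\ex{X}{\Phi^*(A_j)}{X}=\Tr(\omega W_j)/2m_j$.
The checks (a) now give
\begin{equation}
\label{eq:few}
\Tr\omega\nu\;\le\;\frac{9qn}{U}.
\end{equation}

\medskip\noindent
{\bf The cloner preserves the value.}
Two random placements of $M$ share a register with probability at most $k^2/m$.
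Therefore $\|(\Mb-f(x))X_{\ell+t}\|^2\le4k^2/m$. Since
$\Phi(\sigma_\ell)=\sigma_{\ell+t}$, the checks (b) show that $\Mb$ and
$\Mb{}^2$ have the same expectations in $\omega$ as in $X_{\ell+t}$, up to
$12\zeta$. Thus
\begin{equation}
\label{eq:variance}
\Tr\omega\,(\Mb-f(x))^2=O^*(U^{-4}).
\end{equation}

Next we remove the rare event that many registers are excited. Let
$p=U^{-3/4}$. By averaging, there is a threshold $p_*\in[p/2,p]$ such that the
event $|\nu-p_*|\le k/m$ has probability at most $4k/(mp)$ in $\omega$. Let $G$
be the projection onto $\nu\le p_*$, and define
\[
b=1-\Tr\omega G,\qquad \omega'=\frac{G\omega G}{1-b}.
\]
The state $\omega'$ is again symmetric in each type. By (\ref{eq:few}) we have
$b=O^*(U^{-1/4})$ and $\Tr\omega'\nu\le9qn/U$.

The Kraus operators of $\Phi$ give a purification $\Xi$ of $\omega$, whose
environment $\mathbf Y$ has dimension $d^t$. We have
\[
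\ex{\Xi}{G(\Mb-f(x))G}{\Xi}
=\ex{\Xi}{G(\Mb-f(x))}{\Xi}-\ex{\Xi}{G\Mb(I-G)}{\Xi}.
\]
The first term is $O^*(U^{-2})$ by (\ref{eq:variance}). The operator $\Mb$
changes $\nu$ by at most $k/m$, so the second term has absolute value at most
$4k/(mp)$. Hence
\begin{equation}
\label{eq:value}
\bigl|\Tr\omega'(\Mb-f(x))\bigr|=O^*(U^{-2}).
\end{equation}

To use this, we need to know that a symmetric state with few excited registers
behaves like a classical random perturbation of $x$. It is essential that the
error term below does not involve $d$.

\begin{lemma}
\label{lemma:dilute}
Suppose that $\Lin=0$ at $x$, that $m_j\ge m\ge\max(2,r)$ for all $j$, and that
$kp\le1$. Let $\omega'$ be a state on $\bigotimes_j\Sym^{m_j}(\HH)$ supported
where $W_j\le pm_j$ for all $j$. Let $\tau_j$ be the marginal of one register of
type $j$, compressed to $x_j^\perp$. Then there is a random vector
$\phi=(\phi_1,\ldots,\phi_q)$, with $\phi_j\perp x_j$, such that
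\[
\Tr\omega'(\Mb-f(x))=\E\,Q(\phi)+O\bigl(k^3(p^{3/2}+m^{-1/2})\bigr),
\]
and each $\tau_j-\E\,\phi_j\phi_j^\dagger$ is positive semidefinite with trace
at most $p^2$.
\end{lemma}

\noindent{\bf Proof.}
Let $\Xi'$ purify $\omega'$, and write $\langle\cdot\rangle$ for expectations in
this state. By symmetry, any $u$ given registers are all excited with
probability at most $p^u$. Also by symmetry, we may replace $\Mb$ by $M$ acting
on $k$ fixed registers. Put $M'=M-f(x)I$, so that $\|M'\|\le2$.

Let $y$ be the product vector on these $k$ registers given by $x$. For a
register $a$ of type $j$, let $\alpha$ run over an orthonormal basis of
$x_j^\perp$. Let $s_{a,\alpha}$ be the operator $\ket{x_j}\bra{\alpha}$ acting
on $a$, and write $\phi_{a,\alpha}=\ip{\alpha}{\phi_j}$. Define
\[
V^{ab}_{\beta\alpha}=\ex{y}{s_{b,\beta}M's_{a,\alpha}^\dagger}{y},\qquad
Z^{ab}_{\alpha\beta}=\ex{y}{M's_{a,\alpha}^\dagger s_{b,\beta}^\dagger}{y}
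\quad(a\ne b).
\]
Then $\|V^{ab}\|\le2$ and $\|Z^{ab}\|_2\le2$. Since $\ex{y}{M'}{y}=0$ and
$\Lin=0$, normalizing the vectors $x_j+\phi_j$ has no effect at second order,
and
\begin{equation}
\label{eq:Q}
Q(\phi)=\sum_{a,b}\sum_{\alpha,\beta}V^{ab}_{\beta\alpha}\,
\phi_{a,\alpha}\overline{\phi_{b,\beta}}
+2\,\mathrm{Re}\sum_{a<b}\sum_{\alpha,\beta}Z^{ab}_{\alpha\beta}\,
\phi_{a,\alpha}\phi_{b,\beta}.
\end{equation}

Let $\Pi_u$ be the projection onto exactly $u$ of the $k$ registers being
excited, and expand $\langle M'\rangle=\sum_{u,v}\langle\Pi_uM'\Pi_v\rangle$.
At least $u$ of them are excited with probability at most $(kp)^u$. By the
Cauchy--Schwarz inequality, the terms with $u+v\ge3$ therefore contribute
$O((kp)^{3/2})$ in total. The term with $u=v=0$ vanishes. The two terms with
$u+v=1$ add up to $\Lin$ evaluated at the vector with entries
$\langle\Pi_0s_{a,\alpha}\rangle$, which depend on $a$ only through its type.
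So they contribute nothing either.

The terms with $u+v=2$ give the expression (\ref{eq:Q}), with the two kinds of
product replaced by $\langle s_{b,\beta}^\dagger\Pi_0s_{a,\alpha}\rangle$ and
$\langle\Pi_0s_{a,\alpha}s_{b,\beta}\rangle$. We now delete $\Pi_0$ from these.
Since $\sum_\alpha\|(I-\Pi_0)s_{a,\alpha}\Xi'\|^2\le kp^2$, the first sum
changes by at most $2kp^2$ for each pair $a,b$. Since
$\|(I-\Pi_0)\Xi'\|\le\sqrt{kp}$ and
\begin{equation}
\label{eq:pair}
\sum_{\alpha,\beta}\|s_{a,\alpha}s_{b,\beta}\Xi'\|^2\le p^2,
\end{equation}
the second sum changes by at most $2p\sqrt{kp}$ for each pair. Thus, up to an
error $O(k^3p^{3/2})$, the expectation $\langle M'\rangle$ is given by
(\ref{eq:Q}) with the two kinds of product replaced by
\[
T^{ab}_{\alpha\beta}=\langle s_{b,\beta}^\dagger s_{a,\alpha}\rangle
\qquad\mbox{and}\qquad
P^{ab}_{\alpha\beta}=\langle s_{a,\alpha}s_{b,\beta}\rangle .
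\]

It remains to approximate these matrices by the second moments of a random
vector. For $\mu=(j,\alpha)$, let $B_\mu$ be the average of $s_{a,\alpha}$ over
all $m_j$ registers $a$ of type $j$, and set
\[
T_{\mu\mu'}=\langle B_{\mu'}^\dagger B_\mu\rangle,\qquad
P_{\mu\mu'}=\langle B_\mu B_{\mu'}\rangle .
\]
Then $T$ is positive semidefinite and $P$ is symmetric. If $a$ and $b$ have
different types, $T^{ab}$ and $P^{ab}$ are exactly blocks of $T$ and $P$.

Suppose instead that $a\ne b$ both have type $j$. We have $T^{aa}=\tau_j$.
Swapping $a$ and $b$ fixes $\Xi'$, so $T^{ab}_{\alpha\beta}$ is the expectation
of $\ket{x_j}\bra{x_j}\otimes\ket{\beta}\bra{\alpha}$. Hence $\tau_j-T^{ab}$ is
positive semidefinite. Its trace is the probability that $a$ and $b$ are both
excited, which is at most $p^2$. The $(j,j)$ block of $T$ is a convex
combination of $\tau_j$ and $T^{ab}$. The $(j,j)$ block of $P$ is
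$(1-1/m_j)P^{ab}$, and $\|P^{ab}\|_2\le p$ by (\ref{eq:pair}). So passing to the
blocks of $T$ and $P$ costs only $O(k^2(p^2+p/m))$. Note also that
$\Tr T\le qp\le1$.

For a vector $v$, let $B(v)=\sum_\mu\overline{v_\mu}B_\mu$. Only terms acting on
the same register fail to commute, and so
\[
B(v)B(v)^\dagger-B(v)^\dagger B(v)\;\le\;\frac{\|v\|^2}{m}I .
\]
It follows that for all vectors $u$ and $v$,
\[
|u^\dagger P\,\overline v|=|\langle B(u)B(v)\rangle|
\le\|B(u)^\dagger\Xi'\|\,\|B(v)\Xi'\|
\le\bigl(u^\dagger(T+I/m)u\bigr)^{1/2}\bigl(v^\dagger Tv\bigr)^{1/2}.
\]
Consequently $P=(T+I/m)^{1/2}\,Y\,\overline T{}^{1/2}$ for some matrix $Y$ with
$\|Y\|\le1$. As $\|(T+I/m)^{1/2}-T^{1/2}\|\le m^{-1/2}$, we get
\[
\bigl\|P-T^{1/2}\,Y\,\overline T{}^{1/2}\bigr\|_2\;\le\;\sqrt{\Tr T/m}\;\le\;m^{-1/2}.
\]
Because $P$ is symmetric, the same bound holds with $Y$ replaced by
$Y_s=(Y+Y^{\mathsf T})/2$. Since $Y_s$ is a symmetric contraction, there is a
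complex Gaussian vector $\xi$ with $\E\,\xi\xi^\dagger=I$ and
$\E\,\xi\xi^{\mathsf T}=Y_s$. The vector $\phi=T^{1/2}\xi$ then satisfies
$\E\,\phi\phi^\dagger=T$ and $\|\E\,\phi\phi^{\mathsf T}-P\|_2\le m^{-1/2}$.
Substituting in (\ref{eq:Q}) proves the lemma.
\qed

\noindent
{\bf The cloner adds little entropy.}
Let $E$ be the subspace in the definition of rigidity, and let $W^\perp$ count
the registers of type 1 that are found in $E^\perp$. Apply
Lemma~\ref{lemma:dilute} to $\omega'$. The resulting vector $\phi$ satisfies
\[
\sum_j\E\|\phi_j\|^2\le\Tr\omega'\nu\le\frac{9qn}{U},\qquad
\E\|\Pi_{E^\perp}\phi_1\|^2\ge\frac{\Tr\omega'W^\perp}{m_1}-p^2 .
\]
Since $p^{3/2}=U^{-9/8}$, equation (\ref{eq:value}) gives
$\E\,Q(\phi)\ge-O^*(U^{-9/8})$. Combining this with rigidity, and using
$m_1\le2Ut$, we obtain
\begin{equation}
\label{eq:leak}
\frac{\Tr\omega'W^\perp}{t}\;\le\;\frac{18qn\gamma'}{\gamma}+O^*(U^{-1/8}).
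\end{equation}

The eigenspace of $W^\perp$ in $\Sym^{m_1}(\HH)$ with eigenvalue $i$ has
dimension at most $(m_1+1)^Rd^{\,i}$. The registers of the other types carry
entropy at most $qmn$. Therefore
\[
S(\omega')\;\le\;qmn+(R+1)\log(m_1+1)+n\Tr\omega'W^\perp .
\]
To return from $\omega'$ to $\omega$, consider the marginal of $\Xi$ on the
environment $\mathbf Y$, which has entropy $S(\omega)$. It is a mixture, with
weights $1-b$ and $b$, of the marginals of the normalized vectors $G\Xi$ and
$(I-G)\Xi$. The first has entropy $S(\omega')$, and the second has entropy at
most $\log\dim\mathbf Y\le tn$. Thus $S(\omega)\le\log2+S(\omega')+btn$. Using
(\ref{eq:leak}), $m/t=1/U$, and $b=O^*(U^{-1/4})$, we find
\begin{equation}
\label{eq:upper}
\frac{S(\omega)}{t}\;\le\;\frac{18qn^2\gamma'}{\gamma}+O^*(U^{-1/8}).
\end{equation}

\medskip\noindent
{\bf The hypothesis has little entropy per copy.}
Monotonicity of relative entropy under $\Phi$ gives
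$D(\omega\|\sigma_{\ell+t})\le D(\ket{X_\ell}\bra{X_\ell}\,\|\,\sigma_\ell)$.
That is,
\[
S(\omega)\;\ge\;-\Tr\omega\log\sigma_{\ell+t}+\ex{X_\ell}{\log\sigma_\ell}{X_\ell}.
\]
By the checks (b) and (c), the right side is at least
$S(\sigma_{\ell+t})-S(\sigma_\ell)-12/U$. The symmetry of $\sigma$ implies
$S(\sigma_{i+1})-S(\sigma_i)=h_1(i)$ for all $i<K$, and $h_1$ is nonincreasing.
Hence $t\,h_1(\ell+t)\le S(\omega)+12/U$. It follows that, for
$\ell+t\le i<K$, each $h_1(i)$ obeys a bound of the form (\ref{eq:upper}).

Now sum these increments, and use $S(\sigma_{\ell+t})\le(2U^6+qm)n$ and
$S(\sigma^{(1)})\le S(\sigma_K)+qmn$. Together with the last check in (c), this
yields
\begin{equation}
\label{eq:rate}
\frac1K\,D\bigl(\ket{x_1}\bra{x_1}^{\otimes K}\,\big\|\,\sigma^{(1)}\bigr)
\;\le\;\frac{18qn^2\gamma'}{\gamma}+O^*(U^{-1/8})\;\le\;\frac{\eta^2}{3000}.
\end{equation}
The last inequality holds by (\ref{eq:slack}), once the constant $C$ is large
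enough.

\medskip\noindent
{\bf Reading off the witness.}
Measure all $K$ registers with $\mathcal M$. This does not increase the relative
entropy in (\ref{eq:rate}). By the chain rule for classical relative entropy,
there are $i<K$ and outcomes $z_1,\ldots,z_i$ with the following property. If
$v$ is the state of register $i+1$ of $\sigma^{(1)}$ conditioned on these
outcomes, then the outcome distribution of $x_1$ has relative entropy at most
$\eta^2/3000$ with respect to that of $v$. Pinsker's inequality and the choice
of $\mathcal M$ give
\[
1-\ex{x_1}{v}{x_1}\;\le\;\bigl\|\,\ket{x_1}\bra{x_1}-v\,\bigr\|_2
\;\le\;18\sqrt{2\eta^2/3000}\;<\;\eta .
\]
The operator $v$ is on the list, so Proposition~\ref{prop:rigid} is proved.
\qed


\subsection{From isolated witnesses to rigid ones}
\label{sec:consequences}

An isolated witness may lie on a plateau or on a sphere of very high dimension.
We deal with this by taking many witnesses from its neighborhood and pushing
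them apart. Their common center is then rigid.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:list}.}
Let $\kappa=\epsilon/5$ and $J=\lceil2\cdot10^5\,qn^2/(\epsilon^2\eta^4)\rceil$.
For a unit vector $c$ and witnesses $w^1,\ldots,w^J$, define
\[
\rho=\frac1J\sum_{i=1}^J\ket{w^i_1}\bra{w^i_1},\qquad
F(c,w^1,\ldots,w^J)=\frac1J\sum_{i=1}^Jf(w^i)-\kappa\Tr\rho^2
+2\kappa\epsilon\ex{c}{\rho}{c}.
\]
The last two terms are a constant plus a combination of expectations of swap
operators. So $F/2$ is the value of a $(Jq+1,r)$-test, which is computable from
$M$. We will output the list that Proposition~\ref{prop:rigid} gives for this
test.

Suppose that $w^*$ is $(\lambda,\epsilon)$-isolated around $u$. Let $\Omega$ be
the open set of witnesses reachable from $w^*$ by paths on which
$f>f(w^*)-\epsilon$. On the boundary of $\Omega$ we have
$f\le f(w^*)-\epsilon$. Choose $c$, and $w^1,\ldots,w^J$ in the closure of
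$\Omega$, so as to maximize $F$. No $w^i$ lies on the boundary. Indeed,
replacing such a $w^i$ by $w^*$ would raise the first term by at least
$\epsilon/J$, and would change the other terms by at most $3\kappa/J$. So we are
at a local maximum of $F$, and its linear term vanishes.

The vector $c$ is a top eigenvector of $\rho$. Its eigenvalue $\lambda_1$
satisfies $\lambda_1\ge\ex{u}{\rho}{u}\ge\lambda\ge1/2+\epsilon$, so all other
eigenvalues are smaller by at least $2\epsilon$. Writing $y=|\ip{c}{u}|^2$, we
have
\[
\lambda\;\le\;\lambda_1y+(1-\lambda_1)(1-y)
\;=\;\tfrac12+(2\lambda_1-1)\left(y-\tfrac12\right).
\]
This forces $y>1/2$, and then $y\ge\lambda$.

Now perturb $c$ by a small $\phi_c$, and each $w^i$ by a small $\phi^i$. Let
$\Delta_c$ and $\Delta_i$ be the resulting changes in $\ket{c}\bra{c}$ and
$\ket{w^i_1}\bra{w^i_1}$, and let $\Delta=\frac1J\sum_i\Delta_i$. Let $\delta_i$
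be the change in $F$ when only $w^i$ is perturbed, and $\delta_c$ the change
when only $c$ is perturbed. The total change in $F$ is exactly
\[
\sum_i\delta_i+\delta_c-\kappa\|\Delta\|_2^2
+\frac{\kappa}{J^2}\sum_i\|\Delta_i\|_2^2+2\kappa\epsilon\Tr(\Delta\Delta_c).
\]
Each $\delta_i$ is at most 0 by maximality. Put
$\chi=\|\phi_c\|^2/(1+\|\phi_c\|^2)$. The spectral gap of $\rho$ gives
$\delta_c\le-4\kappa\epsilon^2\chi$. Completing the square gives
\[
-\kappa\|\Delta\|_2^2+2\kappa\epsilon\Tr(\Delta\Delta_c)
\;\le\;\kappa\epsilon^2\|\Delta_c\|_2^2\;=\;2\kappa\epsilon^2\chi .
\]
Finally, $\|\Delta_i\|_2^2\le2\|\phi^i_1\|^2$. Hence $(c,w^1,\ldots,w^J)$ is
$(\kappa\epsilon^2,\kappa/J^2,1)$-rigid for $F/2$.

By the choice of $J$, condition (\ref{eq:slack}) holds with $Jq+1$ in place of
$q$ and $\eta^2$ in place of $\eta$. Proposition~\ref{prop:rigid} therefore
lists an operator $v$ with $\ex{c}{v}{c}\ge1-\eta^2$. This $v$ is within trace
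distance $\eta$ of $\ket{c}\bra{c}$, and so $\ex{u}{v}{u}\ge\lambda-\eta$.
\qed

\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
Apply Theorem~\ref{thm:list} to the acceptance operator $M$, with $\eta=0.01$.
We may assume $\epsilon\le0.49$. For each $v$ on the list, consider the operator
$M_v=\Tr_1[M(v\otimes I)]$. If the input is not in the language, then
$\|M_v\|\le1/3$ for every $v$. If it is, let $(a,b)$ be the isolated witness.
Some $v$ satisfies $\ex{a}{v}{a}\ge0.98$, and then
\[
\|M_v\|\;\ge\;\ex{b}{M_v}{b}\;\ge\;2/3-\sqrt{0.02}\;>\;1/2 .
\]
The two cases are distinguished by computing $\Tr M_v^{2n+2}$, which takes
polynomial space.
\qed

In the remaining proofs we use the fact that any state $v$ and unit vectors
$u,u'$ satisfy
\begin{equation}
\label{eq:two}
\ex{u}{v}{u}+\ex{u'}{v}{u'}\;\le\;1+|\ip{u}{u'}| .
\end{equation}

\noindent
{\bf Proof of Theorem~\ref{thm:dense}.}
The measurement is a $(1,r)$-test. A path on which the acceptance probability
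exceeds $1/3$ stays in the union of the balls of angular radius $\alpha$ around
the members of $\mathcal F$, and these balls are disjoint. So every
$u\in\mathcal F$ is $(\cos^2\alpha,1/4)$-isolated around itself, and
$\cos^2\alpha\ge3/4$. Apply Theorem~\ref{thm:list} with $\eta=\alpha^2/2$. If
one list element served two different members, then (\ref{eq:two}) would give
$\cos2\alpha-\cos3\alpha\le\alpha^2$. But
\[
\cos2\alpha-\cos3\alpha=2\sin(5\alpha/2)\sin(\alpha/2)
\;\ge\;10\alpha^2/\pi^2\;>\;\alpha^2 .
\]
Hence $|\mathcal F|$ is at most the length of the list.
\qed

Our last result concerns proof systems in which the witness need not be
isolated, but an encoded certificate can be extracted from it.

\begin{corollary}
\label{cor:knowledge}
Let $L\in\mathrm{NEXP}$ have a two-prover unentangled proof system. Suppose that
for each input there are states $h_y$ on polynomially many qubits, indexed by
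strings $y$ of exponential length and with pairwise fidelity at most $1/2$, and
a polynomial-time quantum channel $\Gamma$, such that the following hold.
\begin{itemize}
\item[1.] If a witness $(a,b)$ is accepted with probability greater than $1/3$,
then $\Gamma(a,b)$ has fidelity at least $0.99$ with $h_y$ for some valid NEXP
certificate $y$.
\item[2.] The string $y$ can be recovered in exponential time from a description
of any density operator having fidelity at least $0.9$ with $h_y$.
\end{itemize}
Then $L\in\mathrm{EXP}$.
\end{corollary}

\noindent{\bf Proof.}
By padding with qubits that are ignored or set to zero, we may assume that all
registers have the same size. The function
\[
g(z,a,b)=\tfrac12\bigl(f(a,b)+\ex{z}{\Gamma(a,b)}{z}\bigr)
\]
is the value of a $(3,1)$-test. For an input in $L$, its maximum $g^*$ exceeds
$0.82$. At any point with $g>g^*-0.01$ we have $f(a,b)>1/3$, so $\Gamma(a,b)$
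has fidelity at least $0.99$ with some $h_y$ for which $y$ is valid. Replacing
$z$ by $h_y$ cannot raise $g$ above $g^*$, so $\ex{z}{\Gamma(a,b)}{z}>0.97$.
Then (\ref{eq:two}) gives $|\ip{z}{h_y}|\ge0.96$.

The closed balls defined by this inequality for different $y$ are disjoint.
Hence a maximizer of $g$ is $(0.92,0.01)$-isolated around $h_y$ for some valid
$y$. Theorem~\ref{thm:list}, with $\eta=0.01$, lists an operator of fidelity at
least $0.91$ with $h_y$. We run the recovery algorithm on every list element,
and accept if it produces a valid certificate.
\qed


\section{Conclusions and Open Problems}
\label{sec:conclusion}

We have shown that whatever an unentangled proof system pins down, to within a
constant distance, has a description of polynomial length relative to the
verifier and can be listed in polynomial space. In particular, there is no
testable encoding of exponentially long strings as pairwise far states of
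polynomially many qubits. If QMA(2) is larger than PSPACE, the reason must lie
in witnesses that can be deformed over long distances while remaining accepted.

The main open problem is to remove the isolation hypothesis. Is there an
analogue of the Valiant--Vazirani theorem for QMA(2)? Isolating a witness by an
efficient reduction meets obstacles already for QMA \cite{AharonovBBS08,AnshuHHN24}.
For our purposes, however, the reduction may use polynomial space and may output
any test on polynomially many qubits. Even such a reduction would give
$\mathrm{QMA}(2)\subseteq\mathrm{PSPACE}$.

Two smaller questions remain. Our procedure updates its hypothesis polynomially
many times; can this be parallelized, so as to place the isolated case in the
counting hierarchy? Also, we have not tried to optimize the polynomial in
Theorem~\ref{thm:dense}, and its degree is large. What is the true relationship
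between the numbers of copies needed to test and to learn a family of pairwise
far states?


\begin{thebibliography}{99}

\bibitem{AaronsonBDFS09}
S.~Aaronson, S.~Beigi, A.~Drucker, B.~Fefferman, and P.~Shor.
The power of unentanglement. {\em Theory of Computing}, 5:1--42, 2009.

\bibitem{AaronsonCHKN18}
S.~Aaronson, X.~Chen, E.~Hazan, S.~Kale, and A.~Nayak.
Online learning of quantum states. In {\em NeurIPS}, 2018.

\bibitem{AharonovBBS08}
D.~Aharonov, M.~Ben-Or, F.~Brand\~ao, and O.~Sattath.
The pursuit of uniqueness: extending Valiant--Vazirani theorem to the
probabilistic and quantum settings. arXiv:0810.4840.

\bibitem{AlonBI86}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set
problem. {\em Journal of Algorithms}, 7:567--583, 1986.

\bibitem{AlrabiahAGW26}
O.~Alrabiah, S.~Arunachalam, S.~Grewal, and J.~Wright.
No low-degree tests for quantum states. arXiv:2608.00265.

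\bibitem{AmbainisE07}
A.~Ambainis and J.~Emerson.
Quantum $t$-designs: $t$-wise independence in the quantum world.
In {\em CCC}, 2007.

\bibitem{AndersonHR26}
P.~Anderson, S.~Hopkins, and A.~Rajaraman.
A simple algorithm for best separable state. arXiv:2608.10147.

\bibitem{AnshuHHN24}
A.~Anshu, J.~Haferkamp, Y.~Hwang, and Q.~Nguyen.
On the complexity of unique quantum witnesses and quantum approximate counting.
arXiv:2410.23811.

\bibitem{BansalCM26}
N.~Bansal, M.~Caro, and G.~Mahajan.
Cloning is as hard as learning for stabilizer states. arXiv:2604.15269.

\bibitem{BarakKS17}
B.~Barak, P.~Kothari, and D.~Steurer.
Quantum entanglement, sum of squares, and the log rank conjecture.
In {\em STOC}, 2017.

\bibitem{Borodin77}
A.~Borodin. On relating time and space to size and depth.
{\em SIAM Journal on Computing}, 6:733--744, 1977.

\bibitem{BorodinCP83}
A.~Borodin, S.~Cook, and N.~Pippenger.
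Parallel computation for well-endowed rings and space-bounded probabilistic
machines. {\em Information and Control}, 58:113--136, 1983.

\bibitem{Bostanci+26}
J.~Bostanci, S.~Grewal, J.~Haferkamp, A.~Huang, Y.~Hwang, A.~Natarajan, and
C.~Nirkhe. A quantum oracle separation between QMA(2) and QMA.
arXiv:2609.02865.

\bibitem{BrandaoCY11}
F.~Brand\~ao, M.~Christandl, and J.~Yard.
A quasipolynomial-time algorithm for the quantum separability problem.
In {\em STOC}, 2011.

\bibitem{BrandaoH13}
F.~Brand\~ao and A.~Harrow.
Quantum de Finetti theorems under local measurements with applications.
In {\em STOC}, 2013.

\bibitem{GayJ26}
W.~Gay and F.~G. Jeronimo.
The collapse of unentangled stoquastic Merlin--Arthur proof systems.
arXiv:2605.16249.

\bibitem{HarrowM13}
A.~Harrow and A.~Montanaro.
Testing product states, quantum Merlin--Arthur games and tensor optimization.
{\em Journal of the ACM}, 60(1), 2013.

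\bibitem{JainJUW11}
R.~Jain, Z.~Ji, S.~Upadhyay, and J.~Watrous.
QIP = PSPACE. {\em Journal of the ACM}, 58(6), 2011.

\bibitem{JeronimoW24}
F.~G. Jeronimo and P.~Wu.
The power of unentangled quantum proofs with non-negative amplitudes.
arXiv:2402.18790.

\bibitem{JeronimoWX26}
F.~G. Jeronimo, P.~Wu, and H.~Xu.
Optimal quantum de Finetti theorems via argmax rounding. arXiv:2608.02590.

\bibitem{JiNVWY20}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen.
MIP$^*$ = RE. arXiv:2001.04383.

\bibitem{JungeRSWW18}
M.~Junge, R.~Renner, D.~Sutter, M.~Wilde, and A.~Winter.
Universal recovery maps and approximate sufficiency of quantum relative entropy.
{\em Annales Henri Poincar\'e}, 19:2955--2978, 2018.

\bibitem{KobayashiMY03}
H.~Kobayashi, K.~Matsumoto, and T.~Yamakami.
Quantum Merlin--Arthur proof systems: are multiple Merlins more helpful to
Arthur? In {\em ISAAC}, 2003.

\bibitem{LemmW17}
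M.~Lemm and M.~Wilde.
Information-theoretic limitations on approximate quantum cloning and
broadcasting. {\em Physical Review A}, 96:012304, 2017.

\bibitem{LewinNSS15}
M.~Lewin, P.~T. Nam, S.~Serfaty, and J.~P. Solovej.
Bogoliubov spectrum of interacting Bose gases.
{\em Communications on Pure and Applied Mathematics}, 68:413--471, 2015.

\bibitem{Liu26}
Y.~Liu. Two messages suffice for quantum interactive proof systems.
arXiv:2611.31236.

\bibitem{ODonnell14}
R.~O'Donnell. {\em Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem{TrevisanTV09}
L.~Trevisan, M.~Tulsiani, and S.~Vadhan.
Regularity, boosting, and efficiently simulating every high-entropy
distribution. In {\em CCC}, 2009.

\bibitem{Watrous99}
J.~Watrous. PSPACE has 2-round quantum interactive proof systems.
arXiv:cs/9901015.

\end{thebibliography}

\end{document}
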